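# Inscribed triangles and measure contraction in the ℓ^p-Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Borza and Tashiro on the measure contraction property, curvature exponent and geodesic dimension of the $\ell^p$-Heisenberg groups, $1\le p\le\infty$. The main observation is that the Jacobian of the exponential map is an integral of areas of triangles inscribed in the unit circle of the norm. This makes its positivity evident, and it gives one two-sided estimate that replaces all series expansions.

## 1. Introduction

### Setting

Write $v\wedge v'=v_1v_2'-v_2v_1'$. The Heisenberg group is $\mathbb R^2\times\mathbb R$ with the product
$$(v,z)(v',z')=(v+v',\,z+z'+\tfrac12 v\wedge v').$$
An absolutely continuous plane path $\sigma$ starting at $0$ has the horizontal lift $(\sigma,\frac12\int\sigma\wedge\sigma')$, whose length is defined to be $\int\|\sigma'\|_p$. Let $\mathbb H_p$ be the group with the resulting left-invariant distance and with Lebesgue measure $|\cdot|$. Let $q$ be the Hölder conjugate of $p$.

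A *geodesic* is a constant-speed shortest path defined on $[0,1]$. By left invariance we need only geodesics from the origin. For a Borel set $\Omega$, put
$$\Omega_t=\{\gamma(t):\gamma\text{ a geodesic},\ \gamma(0)=0,\ \gamma(1)\in\Omega\}.$$
The *geodesic dimension* [R] is the supremum of those $s$ for which $|\Omega_t|=o(t^s)$ as $t\to0$, for every bounded Borel set $\Omega$ of positive measure. We write $\mathsf{MCP}(K,N)$ for Ohta's measure contraction property [O].

**Theorem** (Borza–Tashiro [BT, Theorems A, B, C]).

**(A)** *If $1<p<2$, there is a finite $N_p>2q+1$ such that $\mathbb H_p$ satisfies $\mathsf{MCP}(K,N)$ if and only if $K\le0$ and $N\ge N_p$. If $2<p<\infty$, then $\mathbb H_p$ satisfies no $\mathsf{MCP}(K,N)$.*

**(B)** *The geodesic dimension of $\mathbb H_p$ is $5$ for $1<p\le3$, and $2q+2$ for $3\le p<\infty$.*

**(C)** *The spaces $\mathbb H_1$ and $\mathbb H_\infty$ satisfy no $\mathsf{MCP}(K,N)$ and have geodesic dimension $4$.*

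### Previous proofs

Juillet [J] treated $p=2$, where $N_2=5$.

The proof in [BT] writes the Jacobian in generalized trigonometric functions and proves its positivity by a sign analysis of its derivatives. It then uses the fractional power series of [PU], a bound on radii of convergence, and integral asymptotics on four separate regions. The strict inequality $N_p>2q+1$ comes from a lengthy computation. Part (C) uses the classification of $\ell^1$ geodesics in [BL].

Borza, Magnabosco, Rossi and Tashiro [BMRT1] later treated general norms. They showed that MCP fails unless the norm is $C^1$ and strongly convex. They also gave a sufficient condition and a lower bound, which recover $2q+1\le N_p<\infty$ for $1<p<2$. Their tool, for $C^1$ strongly convex norms, expresses the Jacobian as a double integral plus a triple-integral remainder that must be estimated (see also [BMRT2]). This is the simplest earlier route to $N_p<\infty$ that I know. I know of no second proof of the strict inequality or of (B).

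### What is new

The Theorem is not new; the contribution is its proof.

- The triangle formula (6) shows at once that the Jacobian is positive on its whole domain.
- It gives a double integral with no remainder, and hence the estimate of Lemma 4, valid for all $1<p<\infty$. Both $N_p<\infty$ and (B) follow from this estimate in a few lines.
- The strict inequality follows from Euler's identity for homogeneous functions.
- Part (C) needs only one family of three-segment paths, and no classification of geodesics.

The reduction of MCP to a Jacobian inequality follows [J, BT]. From [BT] I also take the ideas of looking where the dual circle crosses an axis, and of using branching and monotone paths when $p=1$. The description of geodesics in Section 2 is classical [Bu, Be], but is proved here too.

Section 7, which is not needed for the Theorem, uses the same argument to characterize all norms for which MCP holds.

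### The facts we quote

Apart from textbook analysis, the proof of the Theorem uses only these basic properties of MCP [O, Lemmas 2.3 and 2.4, Theorem 4.3].

- The condition weakens as $K$ decreases or $N$ increases.
- For $K>0$ it forces the space to be bounded.
- For $K<0$ and $N>1$ it implies
$$|\Omega_t|\ge\int_\Omega t\left(\frac{\sinh(t\alpha\, d(0,g))}{\sinh(\alpha\, d(0,g))}\right)^{N-1}dg,\qquad \alpha=\sqrt{-K/(N-1)}.$$
- If the geodesic to almost every point is unique, then $\mathsf{MCP}(0,N)$ is equivalent to
$$|\Omega_t|\ge t^N|\Omega|\quad\text{for all Borel }\Omega\text{ of finite measure and }0<t\le1.\tag{1}$$

The dilation $(v,z)\mapsto(\lambda v,\lambda^2z)$ multiplies distances by $\lambda$ and volumes by $\lambda^4$. Apply the third property to dilates of $\Omega$ and let $\lambda\to0$. It follows that, for every $p$, **$\mathsf{MCP}(K,N)$ implies $K\le0$ and (1).** The converse holds when geodesics are almost everywhere unique.

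In Sections 2–5 we assume $1<p<\infty$. The constants in $\lesssim$ and $\asymp$ depend only on $p$.

## 2. Geodesics

Let $c:\mathbb R\to\mathbb R^2$ run counterclockwise around the $\ell^q$ unit circle with unit $\ell^p$ speed, starting at $c(0)=(1,0)$. Let $L$ be its period and let $u=c'$.

Put $\phi(x)=\operatorname{sgn}(x)|x|^{q-1}$ and $V(v)=(-\phi(v_2),\phi(v_1))$. The field $V$ is tangent to the $\ell^q$ circles centred at $0$, and $\|V(v)\|_p^p=v\wedge V(v)=\|v\|_q^q$. Hence
$$u=V(c),\qquad c\wedge u=1.\tag{2}$$
In one period, $u$ runs injectively and counterclockwise around the $\ell^p$ unit circle.

The function $c_1c_2$ vanishes exactly on $Z=\frac L4\mathbb Z$, where its derivative is $\pm1$. Let $\delta(s)=\operatorname{dist}(s,Z)$. Differentiating $u=V(c)$ off $Z$ gives
$$u'=-\kappa c,\qquad \kappa=(q-1)|c_1c_2|^{q-2}\asymp\delta^{q-2}.\tag{3}$$
Since $q>1$, the function $\kappa$ is locally integrable and $u$ is locally absolutely continuous.

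**Lemma 1** (Busemann). *A closed path $\sigma:[0,L]\to\mathbb R^2$ with $\|\sigma'\|_p\le1$ has signed area $A(\sigma)=\frac12\int\sigma\wedge\sigma'\le L/2$. Equality holds only for the paths $\xi+c(\cdot+s_0)$.*

*Proof.* Maximize $A$ over the larger class of closed paths with $\int\|\sigma'\|_p^p\le L$. A maximizer $\sigma$ exists: after translations, a maximizing sequence has a subsequence that converges uniformly, with derivatives converging weakly in $L^p$. We have $A(\sigma)\ge A(c)=L/2$, and by scaling the constraint is an equality.

The Lagrange multiplier rule gives $\lambda$ such that, for all closed $\eta\in W^{1,p}$,
$$\int\sigma\wedge\eta'=\lambda\int\big(\phi^{-1}(\sigma_1')\eta_1'+\phi^{-1}(\sigma_2')\eta_2'\big).$$
Taking $\eta=\sigma$ gives $\lambda=2A(\sigma)/L\ge1$. Since $\eta'$ is an arbitrary function of mean zero, we get $\sigma'=V(\sigma/\lambda)$ after translating $\sigma$.

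Thus $\|\sigma\|_q$ is constant. So is the speed, which must then be $1$. Therefore $\sigma(s)=\lambda c(s_0+s/\lambda)$. As $\sigma$ is closed, $1/\lambda$ is an integer, so $\lambda=1$. ∎

From now on we write
$$b=a+w,\qquad D=c(b)-c(a).$$
The arc $\rho\,(c(s)-c(a))$, $a\le s\le b$, has length $\rho w$. By (2), its lift ends at
$$E(\rho,a,w)=\Big(\rho D,\ \tfrac{\rho^2}{2}\big(w-c(a)\wedge c(b)\big)\Big).\tag{4}$$
The last coordinate is the area between the arc and its chord. Put
$$U=(0,\infty)\times(\mathbb R/L\mathbb Z)\times(0,L),\qquad H^+=\{(v,z):v\ne0,\ z>0\}.$$

**Lemma 2.** *The map $E:U\to H^+$ is a bijection. The only geodesic to $E(\rho,a,w)$ is $t\mapsto E(\rho,a,tw)$.*

*Proof.* Slide a chord with a given direction across the $\ell^q$ disc. The ratio of the area cut off to the squared length of the chord varies continuously. It tends to $0$ at one end because the circle is $C^1$, and to $\infty$ at the other because the disc is strictly convex. Adjusting $\rho$ shows that $E$ is onto.

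For uniqueness, scale to $\rho=1$. Take a plane path of length at most $w$ whose lift ends at $E(1,a,w)$. Translate it to start at $c(a)$, parametrize it on $[a,b]$ with constant speed, and continue it by $c|_{[b,a+L]}$. The resulting closed path has speed at most $1$ and the same area $L/2$ as $c$. By Lemma 1 it is $\xi+c(\cdot+s_0)$. It agrees with $c$ on an interval, and $u$ is injective modulo $L$, so it equals $c$.

Finally, the geodesic determines its end directions $u(a),u(b)$ and its length $\rho w$. So $E$ is injective. ∎

The measure-preserving isometry $(v_1,v_2,z)\mapsto(v_1,-v_2,-z)$ handles $z<0$. Geodesics to the plane $z=0$ are segments in that plane, by strict convexity of the norm. By Lemma 1, geodesics to the axis $v=0$ are the curves $t\mapsto E(\rho,a,tL)$ and their mirror images. For each $t$, the plane and the axis therefore contribute only a null set to $\Omega_t$.

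In particular, geodesics are almost everywhere unique, and it suffices to study $\Omega\subset H^+$.

## 3. The Jacobian

**Lemma 3.** *The Jacobian determinant of $E$ is $\rho^3J(a,b)$, where*
$$J(a,b)=\det\begin{pmatrix}u(a)&D&u(b)\\1&w&1\end{pmatrix}.\tag{5}$$
*Equivalently,*
$$\boxed{\,J(a,b)=\int_a^b\big(u(s)-u(a)\big)\wedge\big(u(b)-u(s)\big)\,ds.\,}\tag{6}$$
*In particular, $J>0$ for $0<w<L$.*

*Proof.* Use the variables $(\rho,a,b)$, which does not change the determinant, and write $E=(v,z)$. By (2) and (4),
$$dv=D\,d\rho-\rho u(a)\,da+\rho u(b)\,db,$$
$$dz=\rho\big(w-c(a)\wedge c(b)\big)\,d\rho+\tfrac{\rho^2}2\,D\wedge\big(u(a)\,da+u(b)\,db\big).$$
A row operation replaces $dz$ by
$$dz+\tfrac\rho2\big(c(a)+c(b)\big)\wedge dv=\rho w\,d\rho-\rho^2da+\rho^2db.$$
This gives (5). The middle column of (5) is $\int_a^b(u(s),1)\,ds$, which gives (6).

The integrand in (6) is twice the signed area of the triangle $u(a),u(s),u(b)$. These points lie in counterclockwise order on a strictly convex curve, so the area is positive. ∎

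We record two consequences of (6). First, insert $u'=-\kappa c$ in both factors and integrate in $s$:
$$J(a,b)=\iint_{a<x<y<b}(y-x)\,\big(c(x)\wedge c(y)\big)\,\kappa(x)\kappa(y)\,dx\,dy.\tag{7}$$
Second, for $b\notin Z$, differentiating (6) gives $\partial_bJ=(D-wu(a))\wedge u'(b)$. Thus $\partial_bJ=\kappa(b)G(a,b)$, where
$$G(a,b)=c(b)\wedge\big(D-wu(a)\big)=\int_a^b(b-x)\,\big(c(x)\wedge c(b)\big)\,\kappa(x)\,dx.\tag{8}$$
The last equality uses Taylor's formula $D-wu(a)=\int_a^b(b-x)u'(x)\,dx$.

**Lemma 4.** *Let $0<w\le L/4$ and $k=(w+\delta(a))^{q-2}$. Then*
$$J(a,b)\asymp w^4k^2,\qquad 0\le G(a,b)\lesssim w^3k.$$

*Proof.* The quotient $c(x)\wedge c(y)/(y-x)$ is the mean of $c(x)\wedge u$ over $[x,y]$. So it extends continuously to $x=y$ with value $1$. It is positive for $0<y-x<L/2$. By periodicity and compactness,
$$c(x)\wedge c(y)\asymp y-x\qquad(0<y-x\le L/4).\tag{9}$$

Next, $\int_I\kappa\asymp wk$ for every interval $I\subset[a,b]$ of length at least $w/3$. If $\delta(a)\ge2w$, this holds because $\kappa\asymp k$ on $I$. Otherwise $k\asymp w^{q-2}$ and $\delta\le3w$ on $I$, so
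$$\int_I\kappa\lesssim\int_0^{3w}r^{q-2}\,dr\asymp wk.$$
The reverse bound holds because $w/12\le\delta\le3w$ on at least half of $I$.

By (7)–(9), we have $J\lesssim w^2(wk)^2$ and $0\le G\lesssim w^2(wk)$. Restricting (7) to $x$ in the first third of $[a,b]$ and $y$ in the last third gives $J\gtrsim w^2(wk)^2$. ∎

## 4. Proof of (A)

Let $S\subset U$ be Borel and $\Omega=E(S)$. Lemmas 2 and 3 give
$$|\Omega_t|=t\int_S\rho^3J(a,a+tw)\,d\rho\,da\,dw.\tag{10}$$
Since $J$ is continuous, (1) holds if and only if $J(a,a+tw)\ge t^{N-1}J(a,a+w)$ for all $a,w,t$. This says that $J(a,a+w)/w^{N-1}$ is nonincreasing in $w\in(0,L)$ for each $a$.

The function $J(a,\cdot)$ is positive on $(a,a+L)$ and is $C^1$ off the discrete set $Z$. Hence $\mathsf{MCP}(K,N)$ holds if and only if $K\le0$ and
$$N\ge N_p:=1+\sup_{0<w<L,\ b\notin Z}R(a,b),\qquad R=\frac{w\,\partial_bJ}{J}=\frac{w\,\kappa(b)\,G}{J}.$$

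**If $p>2$, then $N_p=\infty$.** Take $a=0$ and let $b\uparrow L/4$. Since $c(L/4)=u(0)=(0,1)$, formula (8) gives $G\to1$. Also $J$ has a finite positive limit, and $\kappa(b)\to\infty$ because $q<2$. So $R\to\infty$.

**If $p<2$, then $N_p<\infty$.** Now $q>2$, so $\kappa$ is bounded.

- For $w\le L/4$, we have $\kappa(b)\lesssim k$ because $\delta(b)\le w+\delta(a)$. Lemma 4 gives $R\lesssim1$.
- By (8), $G(a,a+L)=-L$. By continuity and periodicity, there is $\eta>0$ such that $R\le0$ whenever $w>L-\eta$.
- For $L/4\le w\le L-\eta$, compactness bounds $J$ away from zero, so $R$ is bounded.

**If $p<2$, then $N_p>2q+1$.** Near $0$ we have $\kappa(x)\sim(q-1)|x|^{q-2}$ and $c(x)\wedge c(y)\sim y-x$, where $\sim$ means that the ratio tends to $1$. For fixed $a<b$ with $b\ne0$, formulas (7) and (8) therefore give
$$\lim_{\varepsilon\downarrow0}R(\varepsilon a,\varepsilon b)=\frac{(b-a)\,\partial_bF}{F},\qquad F(a,b)=\iint_{a<x<y<b}(y-x)^2|xy|^{q-2}\,dx\,dy.$$
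The function $F$ is $C^1$ and homogeneous of degree $2q$. Euler's identity $a\,\partial_aF+b\,\partial_bF=2qF$ shows that the limit equals
$$2q-a\,\frac{\partial_aF+\partial_bF}{F}.$$
At $(a,b)=(0,1)$ we have $\partial_bF>0$. We also have $\partial_aF=0$ there, because the integrand vanishes at $x=0$. So the limit exceeds $2q$ for $b=1$ and small $a<0$. ∎

*Remark.* For $p=2$, formula (6) reads
$$\frac{J}{w^4}=4\int_0^1\frac{\sin(\tau w/2)}{w}\cdot\frac{\sin((1-\tau)w/2)}{w}\cdot\frac{\sin(w/2)}{w}\,d\tau.$$
This decreases on $(0,2\pi)$ from the limit $1/12$, which recovers Juillet's value $N_2=5$.

## 5. Proof of (B)

Every bounded set lies in a dilate of the closed unit ball $B$. So it suffices to find the order of $|B_t|$.

In the coordinates $E$, the ball is $\{\rho w\le1\}$. For $t\le1/4$, formula (10), the mirror symmetry and Lemma 4 give
$$|B_t|=\frac t2\int_0^L\!\!\int_0^L\frac{J(a,a+tw)}{w^4}\,da\,dw\ \asymp\ t^5\int_0^L\!\!\int_0^{L/8}(tw+r)^{2q-4}\,dr\,dw.$$
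The inner integral on the right is comparable to $1$ if $q>3/2$. It equals $\log(1+L/(8tw))$ if $q=3/2$, and it is comparable to $(tw)^{2q-3}$ if $q<3/2$. Since $2q-3>-1$, integration in $w$ yields
$$|B_t|\asymp\begin{cases}t^5,&1<p<3,\\ t^5\log(1/t),&p=3,\\ t^{2q+2},&3<p<\infty.\end{cases}$$
This proves (B). ∎

## 6. Proof of (C)

The map $(x,y,z)\mapsto(x-y,x+y,2z)$ is an isometry $\mathbb H_1\to\mathbb H_\infty$ that multiplies volume by a constant. So let $p=1$.

Replace $z$ by $\zeta=z+xy/2$. This preserves volume, and $\zeta=\int x\,dy$ along lifts. For $X,Y,h>0$, consider the polygonal path
$$(0,0)\to(h,0)\to(h,Y)\to(X,Y).\tag{11}$$
Its lift ends at $(x,y,\zeta)=(X,Y,hY)$.

**Geodesic dimension.** Suppose that $h<X$ and $X+Y\le t$. Prolong (11) in the positive $x$-direction until its length is $(X+Y)/t\le1$. Both coordinates are nondecreasing, so this path is $\ell^1$-shortest in the plane and its lift is a geodesic. Hence $(X,Y,hY)\in B_t$.

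These points fill a set of volume $\iint_{X,Y>0,\,X+Y\le t}XY\,dX\,dY=t^4/24$. On the other hand, $B_t$ lies in the ball of radius $t$. Thus
$$t^4/24\le|B_t|\le t^4|B|,$$
and the geodesic dimension is $4$.

**Failure of MCP.** Let $\Omega$ be the open set of points $(X,Y,hY)$ with
$$0<X<1<h<2<Y<3.$$
Now (11) has length $2h-X+Y<7$. Take any geodesic to $(X,Y,hY)$, with projection $(x(s),y(s))$. Put $M=\max x$ and $m=-\min x\ge0$, and let $T$ be the total downward variation of $y$.

The variation of $x$ is at least $2(M+m)-X$, and that of $y$ is $Y+2T$. Comparison with (11) gives $M+m+T\le h$. Therefore
$$hY=\int x\,dy\le M(Y+T)+mT\le(h-T)Y+hT=hY-(Y-h)T.$$
Since $Y>h$, this forces $T=0$. So $y$ is nondecreasing, $x\le h$, and $\int(h-x)\,dy=0$. Hence $y$ stays at $0$ until $x$ first reaches $h$.

Reaching $x=h$ takes length more than $1$, out of a total of less than $7$. So $\Omega_{1/7}$ lies in the $x$-axis and has measure zero. Thus (1) fails for every $N$. ∎

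This completes the proof of the Theorem.

## 7. A by-product: arbitrary norms

By [BMRT1, Theorems 1.1 and 1.2], MCP fails unless the norm is $C^1$ and strongly convex, and it holds if the norm is also $C^{1,1}$. For the remaining norms, that paper gives a sufficient condition and examples of both behaviours. Our argument gives an exact criterion, which to my knowledge is new.

Fix a $C^1$ strongly convex norm. Parametrize its dual unit circle by $c$, with $c\wedge c'=1$ and period $L$. We use two facts from [BMRT1], both recalled in [BMRT2, Section 2].

- The map $u=c'$ is Lipschitz and runs injectively around the unit circle of the norm, rotated by a right angle. Also $u'=-\kappa c$ almost everywhere, where $\kappa\ge0$ is the derivative $C_\circ'$ of their angle correspondence (see their Proposition 2.16).
- $\mathsf{MCP}(0,N)$ holds if and only if $J(a,b)/(b-a)^{N-1}$ does not increase when $[a,b]$ is enlarged at either end, within $0<b-a<L$ (their Proposition 3.20). Their reduced Jacobian is the expansion of our determinant (5).

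Formulas (6)–(9) and the positivity of $J$ then hold with the same proofs. Constants may now depend on the norm.

**Proposition.** *The Heisenberg group with this norm and Lebesgue measure satisfies $\mathsf{MCP}(0,N)$ for some $N$ if and only if there is $C$ such that*
$$\operatorname*{ess\,sup}_I\kappa\le\frac C{|I|}\int_I\kappa\qquad\text{for all intervals $I$ with }0<|I|\le L/4.\tag{12}$$

*Proof.* Since $J$ is locally Lipschitz, MCP holds for some $N$ exactly when $R=w\,\partial_bJ/J$ and $-w\,\partial_aJ/J$ are bounded above. Here the moving endpoint ranges over the points where $u$ is differentiable. The two endpoints are treated symmetrically. Put $\mu=\int_a^b\kappa$.

Suppose both quantities are bounded above, and let $w\le L/4$. Using $y-x\le b-x$ in (7)–(9) gives $J\lesssim\mu G$. Hence $w\kappa(b)/\mu\lesssim R\lesssim1$, and likewise $w\kappa(a)/\mu\lesssim1$. For almost every $s\in I$, apply the appropriate bound to the longer of the two pieces into which $s$ cuts $I$. This gives (12).

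Conversely, assume (12) and let $w\le L/4$. For each $x$, the set $\{y\in[a,b]:|y-x|<w/(4C)\}$ has $\kappa$-mass at most $\mu/2$. So (7) and (9) give $J\gtrsim w^2\mu^2$. Also $G\lesssim w^2\mu$ and $\kappa(b)\le C\mu/w$, so $R\lesssim1$. Since $\kappa$ is bounded, the range $w\ge L/4$ is handled as in Section 4. ∎

The model weight $|s|^{q-2}$ satisfies (12) exactly when $q\ge2$, which matches the threshold $p=2$ in (A).
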